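\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\bi}{\Delta^2}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}

\title{The critical dimension for the fourth order MEMS problem:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\bi u=\frac{\la}{(1-u)^2}$ on the unit ball $B\subset\IR^N$, with $u=\partial_\nu u=0$ on $\partial B$. Cowan, Esposito and Ghoussoub proved that its extremal solution $u^*$ is regular for $N\le 8$ and singular for $N\ge 17$, and with Moradifam they extended the second statement to $N\geq 9$. We give a short proof of the complete result. One integration by parts and one test function cover all $N\le 8$. One factorization of the radial operator and one explicit barrier cover all $N\ge 9$. The proof works with smooth solutions, and it needs no Hardy--Rellich inequality and no computer verification. It also gives the known bounds $1-C_0|x|^{4/3}\le u^*\le 1-|x|^{4/3}$ for $N\ge 9$.
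\end{abstract}

\section{Introduction}

An elastic plate, clamped along its edge and attracted by an electrode at height $1$, is a basic model for an electrostatic MEMS device (see \cite{BP,LY}). If only bending is taken into account, and the plate occupies the unit ball $B\subset\IR^N$, its deflection $u$ solves
\[
\left\{\begin{array}{ll}
\bi u=\dfrac{\la}{(1-u)^2}&\text{in }B,\\[4pt]
0<u<1&\text{in }B,\\
u=\partial_\nu u=0&\text{on }\partial B,
\end{array}\right.
\tag*{$(P)_\la$}
\]
where $\la>0$ measures the applied voltage. Solutions exist up to a pull-in voltage $\la^*$. As $\la\nearrow\la^*$, the minimal ones increase to a function $u^*$, called the extremal solution, and one wants to know whether $u^*$ touches the electrode.

\medskip\noindent For the second order equation $-\Delta u=\la(1-u)^{-2}$ on $B$, this happens exactly when $N\ge 8$, and then $u^*=1-|x|^{4/3}$ (see \cite{GG}). The fourth order equation has the analogous solution
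\[
1-|x|^{4/3}\qquad\text{for}\qquad \la=\bl:=\frac89\Big(N-\frac23\Big)\Big(N-\frac83\Big),
\]
but its normal derivative does not vanish on $\partial B$, so there is no explicit candidate for $u^*$. Our purpose is to give a simple proof of the following result.

\begin{thm}\label{main}
The unique extremal solution $u^*$ of $(P)_{\la^*}$ is regular if $1\le N\le 8$, and singular if $N\ge 9$. In the latter case,
\begin{equation}\label{bounds}
1-C_0|x|^{4/3}\le u^*(x)\le 1-|x|^{4/3}\quad\text{in }B,\qquad\text{where } C_0:=(\la^*/\bl)^{1/3}.
\end{equation}
\end{thm}

\noindent Theorem \ref{main} is due to Cowan, Esposito and Ghoussoub \cite{CEG} for $N\le 8$ and $N\ge 17$, and to the same authors with Moradifam \cite{CEGM} for $9\le N\le 16$. Both papers adapt the method of D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} for the exponential nonlinearity. They first develop the theory of $(P)_\la$ with non-homogeneous boundary data, including comparison principles for singular weak sub- and super-solutions. Regularity is then proved separately for $N\le4$ and $5\le N\le 8$, and singularity by constructing singular semi-stable sub-solutions. This last step uses Maple in \cite{CEG} for $17\le N\le 30$, and the improved Hardy--Rellich inequalities of \cite{GM} in \cite{CEGM}.

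\medskip\noindent We replace all of this by two direct estimates on the smooth minimal solutions. For $N\le 8$, we observe that a lower bound for the linearized potential is only needed on average, and that such a bound comes from multiplying the equation by a power of $|x|$. For $N\geq9$, we show that the potential always stays below $\bi\psi/\psi$, where $\psi=|x|^{-2}(1-|x|^2)^2$.

\medskip\noindent Several ingredients are borrowed. The test function $|x|^{(4-N)/2}$ and the appeal to the Implicit Function Theorem appear in \cite{CEG}, and our barrier comes from the family $w_m$ of that paper, with $m=8/3$. Combining convexity with a factorization of the radial operator is an idea that Karageorgis \cite{K} used for entire solutions of $\bi u=u^p$, where he linearizes at the singular solution. Here the linearization is chosen to match $\psi$ instead, and two of the factors are kept together in order to exploit the condition $\partial_\nu u=0$.

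\medskip\noindent We now fix the terminology and state the background that we use. A classical solution of $(P)_\la$ is one in $C^4(\bar B)$. It is smooth on $\bar B$ by elliptic regularity \cite{ADN}, and we set
\[
\la^*:=\sup\{\la>0:\ (P)_\la\text{ has a classical solution}\}.
\]

\begin{dfn}
A weak solution of $(P)_\la$ is a function $0\le u\le 1$ such that $(1-u)^{-2}\in L^1(B)$ and $\int_B u\,\bi\phi=\la\int_B(1-u)^{-2}\phi$ for all $\phi\in C^4(\bar B)\cap H^2_0(B)$. It is called regular if $\|u\|_\infty<1$, and singular if $\|u\|_\infty=1$.
\end{dfn}

\begin{lemma}[Boggio's principle \cite{Boggio}]\label{boggio}
If $u\in C^4(\bar B)$, $\bi u\ge0$ in $B$ and $u=\partial_\nu u=0$ on $\partial B$, then either $u\equiv0$ or $u>0$ in $B$.
\end{lemma}

\noindent The following facts on the minimal branch, due to Cassani, do \'O and Ghoussoub, are also the starting point of \cite{CEG,CEGM}. They hold in every dimension.

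\begin{thm}[\cite{CDG}]\label{branch}
One has $0<\la^*<\infty$, and:
\begin{enumerate}
\item For $0<\la<\la^*$, problem $(P)_\la$ has a minimal classical solution $u_\la$. It is radial, decreasing in $|x|$, and strictly increasing in $\la$.
\item Each $u_\la$ is stable. In particular,
\begin{equation}\label{stab}
2\la\int_B\frac{\phi^2}{(1-u_\la)^3}\le\int_B(\Delta\phi)^2\qquad\text{for all }\phi\in C_c^\infty(B).
\end{equation}
\item The pointwise limit $u^*:=\lim_{\la\nearrow\la^*}u_\la$ is the unique weak solution of $(P)_{\la^*}$.
\end{enumerate}
\end{thm}

\noindent Note that $\|u^*\|_\infty=u^*(0)=\lim_{\la\nearrow\la^*}u_\la(0)$. If this number is less than $1$, then $u^*$ is a classical solution by elliptic regularity.

\section{The radial equation and its factorization}

From now on $r=|x|$, $D=r\frac{d}{dr}$, and $v:=1-u_\la$ for some $0<\la<\la^*$. Thus $v$ is smooth on $[0,1]$, with
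\[
0<v(0)\le v\le v(1)=1,\qquad v'(0)=v'(1)=0.
\]
On radial functions, $r^4\bi=P(D)$, where
\[
P(s):=s(s-2)(s+N-2)(s+N-4).
\]
Note that $P(D)r^s=P(s)r^s$ and $P(\frac43)=-\bl$. The equation becomes
\begin{equation}\label{ode}
-P(D)v=\la r^4v^{-2}.
\end{equation}
We shall use two elementary comparison principles.

\begin{lemma}\label{comp}
Let $h\in C([0,R])\cap C^2((0,R])$ and $a>0$. Then $h\ge0$ on $[0,R]$ in each of the following cases:
\begin{enumerate}
\item $(D+a)h\ge0$ on $(0,R]$.
\item $ah-D(D+N-4)h\ge0$ on $(0,R]$, $h(0)\ge0$, and either $h(R)\ge0$ or $h'(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $r^ah$ is nondecreasing and vanishes at $0$. In the second, a negative minimum would be attained at a point of $(0,R]$ where $h'=0$ and $h''\ge0$. At that point $ah-D(D+N-4)h=ah-r^2h''<0$, a contradiction.
\end{proof}

\noindent The next lemma turns \eqref{ode} into a linear inequality of second order. For $0<k<N-4$, let
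\[
L_k:=(k+2)(N-2-k)-D(D+N-4),
\]
an operator to which Lemma \ref{comp}(2) applies. With $X=s(s+N-4)$ and $b=k(N-4-k)$, we have $P(s)=X(X-2N+4)$ and $P(-k)=b(b+2N-4)>0$. Hence $P(-k)-P(s)=(X+b)(b+2N-4-X)$, that is,
\begin{equation}\label{factor}
P(-k)-P(D)=(D+k)(D+N-4-k)L_k .
\end{equation}

\begin{lemma}\label{key}
Let $0<k<N-4$ and $\kappa:=P(-k)$. Then
\[
L_kv\ge A\,r^{4/3}\quad\text{on }(0,1],\qquad\text{where }A:=\frac{3\kappa\,(2\la/\kappa)^{1/3}}{2(k+\frac43)(N-\frac83-k)}.
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, \eqref{factor} and the arithmetic-geometric mean inequality,
\[
(D+k)(D+N-4-k)L_kv=\frac{\kappa v}{2}+\frac{\kappa v}{2}+\frac{\la r^4}{v^2}\ge\frac{3\kappa}{2}\Big(\frac{2\la}{\kappa}\Big)^{1/3}r^{4/3}.
\]
The right hand side equals $(D+k)(D+N-4-k)(Ar^{4/3})$. Now apply Lemma \ref{comp}(1) twice.
\end{proof}

\section{Regularity of the extremal solution for $1\le N\le 8$}

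Let $H_N:=\frac{N^2(N-4)^2}{16}$. The dimension enters only through the inequality $2|\bl|>H_N$, which holds for $1\le N\le 8$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
N&1&2&3&4&5&6&7&8\\ \hline
2|\bl|&\frac{80}{81}&\frac{128}{81}&\frac{112}{81}&\frac{640}{81}&\frac{1456}{81}&\frac{2560}{81}&\frac{3952}{81}&\frac{5632}{81}\\
H_N&\frac9{16}&1&\frac9{16}&0&\frac{25}{16}&9&\frac{441}{16}&64
\end{array}
\]

\begin{thm}\label{regular}
If $1\le N\le8$, then $u^*$ is regular.
\end{thm}

\begin{proof}
Let $\la^*/2\le\la<\la^*$, and set $\rho:=v(0)^{3/4}$ and $w:=r^{-4/3}v$. We must bound $\rho$ from below independently of $\la$, so we may assume that $\rho\le\frac12$. Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Below, $C$ denotes constants independent of $\la$.

\medskip\noindent Since $P(0)=0$, we may replace $v$ by $v-v(0)$ on the left of \eqref{ode}. Multiply by $r^{-4/3}\chi^2$ and integrate by parts with respect to $dr/r$, for which the adjoint of $D$ is $-D$. There are no boundary terms, because $D^j(v-v(0))=O(r^2)$ for all $j\ge0$. Moreover $-P(-D)(r^{-4/3}\chi^2)$ differs from $\bl r^{-4/3}\chi^2$ by a fixed smooth function supported in $[\frac12,\frac34]$. As $0\le v-v(0)\le1$, taking absolute values gives
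\[
|\bl|\int_0^1\big(v-v(0)\big)r^{-4/3}\chi^2\,\frac{dr}r\le\la\int_0^1w^{-2}\chi^2\,\frac{dr}r+C.
\]
By the choice of $\rho$, we have $\int_\rho^1v(0)r^{-4/3}\frac{dr}r\le\frac34$ and $\int_0^\rho w^{-2}\frac{dr}r\le v(0)^{-2}\int_0^\rho r^{8/3}\frac{dr}{r}=\frac38$. Therefore
\[
\int_\rho^1 w\,\big(\la w^{-3}-|\bl|\big)\chi^2\,\frac{dr}r\ge-C.
\]
The factor $\la w^{-3}-|\bl|$ has the sign of $w_0-w$, where $w_0:=(\la/|\bl|)^{1/3}$. So the integral can only increase if the first factor $w$ is replaced by the constant $w_0$. Dividing by $w_0$, which is bounded away from zero, we get
\begin{equation}\label{average}
\la\int_\rho^1w^{-3}\chi^2\,\frac{dr}r\ge|\bl|\log\frac1\rho-C.
\end{equation}

\medskip\noindent Now use $\phi:=r^{(4-N)/2}\chi(r)\big(1-\chi(r/\rho)\big)$ in \eqref{stab}. This function is supported in $[\frac\rho2,\frac34]$ and equals $r^{(4-N)/2}\chi$ for $r\ge\rho$. It satisfies $(\Delta\phi)^2=H_Nr^{-N}$ on $[\rho,\frac12]$, and $(\Delta\phi)^2\le Cr^{-N}$ on $[\frac\rho2,\rho]\cup[\frac12,\frac34]$. Hence
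\[
2\la\int_\rho^1w^{-3}\chi^2\,\frac{dr}r\le H_N\log\frac1\rho+C.
\]
Together with \eqref{average}, this gives $(2|\bl|-H_N)\log\frac1\rho\le C$, which is the required bound.
\end{proof}

\section{The extremal solution is singular for $N\ge 9$}

We begin with a barrier, obtained from Lemma \ref{key} with $k=2$, for which $\kappa=P(-2)=8(N-4)(N-6)$.

\begin{lemma}\label{barrier}
If $N\ge9$, then
\begin{equation}\label{potential}
\frac{2\la^*}{(1-u^*)^3}<\frac{8(N-4)(N-6)}{r^4(1-r^2)^2}\qquad\text{for }0<r<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $c:=(2\la/\kappa)^{1/3}$ and $g:=r^{4/3}-\frac12r^{8/3}$, so that $g(0)=g'(1)=0$. Lemma \ref{key} gives
\[
L_2v\ge\frac{54(N-4)(N-6)}{5(3N-14)}\,c\,r^{4/3}.
\]
On the other hand, $L_2=4(N-4)-D(D+N-4)$ and $28-3N\le 1$, so
\[
L_2g=\tfrac89(3N-14)\,r^{4/3}+\tfrac29(28-3N)\,r^{8/3}\le\tfrac29(12N-55)\,r^{4/3}.
\]
It follows that $L_2(v-\frac{21}{20}cg)\ge0$, because with $n:=N-9\geq 0$,
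\[
324(N-4)(N-6)-7(3N-14)(12N-55)=72n^2+387n+37>0 .
\]
Since $v'(1)=g'(1)=0$, Lemma \ref{comp}(2) yields $v\ge\frac{21}{20}cg$. Letting $\la\nearrow\la^*$, we obtain
\[
\frac{2\la^*}{(1-u^*)^3}\le\frac{\kappa}{(\frac{21}{20})^3\,r^4\,(1-\frac12r^{4/3})^3}.
\]
Put $t=r^{2/3}$. The logarithmic derivative of $(1-t^3)^2/(1-\frac12t^2)^3$ is $\frac{3t(1-2t)}{(1-t^3)(1-t^2/2)}$, so the maximum of this quotient on $[0,1]$ is its value $\frac87$ at $t=\frac12$. Thus $(1-r^2)^2\le\frac87(1-\frac12r^{4/3})^3$, and \eqref{potential} follows from $(\frac{21}{20})^3>1+\frac3{20}>\frac87$.
\end{proof}

\begin{thm}\label{singular}
If $N\ge9$, then $u^*$ is singular.
\end{thm}

\begin{proof}
Suppose that $u^*$ is regular, so that $V:=2\la^*(1-u^*)^{-3}$ is smooth on $\bar B$. With clamped boundary conditions, $\bi-V$ is a Fredholm operator of index zero from $C^{4,1/2}(\bar B)$ to $C^{0,1/2}(\bar B)$. If it were invertible, the Implicit Function Theorem and Lemma \ref{boggio} would give classical solutions of $(P)_\la$ for some $\la>\la^*$. So there is $\phi\not\equiv0$ with $\bi\phi=V\phi$ in $B$ and $\phi=\partial_\nu\phi=0$ on $\partial B$.

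\medskip\noindent Consider
\[
\psi:=\frac{(1-r^2)^2}{r^2}=r^{-2}-2+r^2 .
\]
It satisfies $\psi=\partial_\nu\psi=0$ on $\partial B$, and $\bi\psi=8(N-4)(N-6)r^{-6}$ for $r>0$. Hence \eqref{potential} says that
\[
V\psi<\bi\psi\qquad\text{for }0<r<1.
\]
Let $\zeta\in C^4(\bar B)$ solve $\bi\zeta=V|\phi|$ with $\zeta=\partial_\nu\zeta=0$ on $\partial B$. Lemma \ref{boggio}, applied to $\zeta\pm\phi$, gives $\zeta\ge|\phi|$. We apply Green's formula to $\psi$ and $\zeta$ on $B\setminus B_\varepsilon$. The terms on $\partial B$ vanish, and those on $\partial B_\varepsilon$ are $O(\varepsilon^{N-6})$. Letting $\varepsilon\to0$, we find
\[
\int_B|\phi|\,V\psi=\int_B\psi\,\bi\zeta=\int_B\zeta\,\bi\psi\ge\int_B|\phi|\,\bi\psi>\int_B|\phi|\,V\psi,
\]
a contradiction.
\end{proof}

\noindent This settles the critical dimension. It remains to prove the pointwise bounds in Theorem \ref{main}, which come from another choice of $k$.

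\begin{thm}
If $N\ge9$, then $u^*$ satisfies \eqref{bounds}.
\end{thm}

\begin{proof}
Since $N-4>\frac12(N-\frac23)$ and $N-6>\frac49(N-\frac83)$, we have $P(-2)>2\bl>P(0)$. Choose $k\in(0,2)$ with $P(-k)=2\bl$, and set $C_\la:=(\la/\bl)^{1/3}$ and $h:=v-C_\la r^{4/3}$. By \eqref{factor},
\[
(k+\tfrac43)(N-\tfrac83-k)\,L_kr^{4/3}=3\bl\,r^{4/3}>0,
\]
so Lemma \ref{key} now reads $L_kh\ge0$.

\medskip\noindent We claim that $h\le h(0)$. Otherwise $h$ attains its maximum at some $R>0$, with $h(R)>h(0)>0$. As $h'(1)<0$, we have $R<1$ and $h'(R)=0$. By Lemma \ref{comp}(2), $h\ge0$ on $[0,R]$, and therefore
\[
P(D)h=\la r^4\big((C_\la r^{4/3})^{-2}-v^{-2}\big)\ge0\qquad\text{on }(0,R].
\]
Two applications of Lemma \ref{comp}(1) give $D(D-2)h\ge0$ there. Thus $(D-2)h$ is nondecreasing, and $-2h(R)\ge-2h(0)$, a contradiction.

\medskip\noindent We have shown that $v\le v(0)+C_\la r^{4/3}$. By Theorem \ref{singular}, $v(0)\to0$ as $\la\nearrow\la^*$, so $1-u^*\le C_0r^{4/3}$. At $r=1$ this shows that $C_0\ge1$. Finally, Lemma \ref{comp}(2) applies on $[0,1]$ to $v-\min\{1,C_\la\}r^{4/3}$, which is therefore nonnegative. In the limit, $1-u^*\ge r^{4/3}$.
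\end{proof}

\begin{remark}\rm
The stability inequality \eqref{stab}, which we quoted from \cite{CDG}, also follows from the argument of Theorem \ref{singular}. Take $V=2\la(1-u_\la)^{-3}$ and $\psi=u_\mu-u_\la>0$, where $\la<\mu<\la^*$. By convexity $V\psi<\bi\psi$, so $\bi-tV$ has trivial kernel for all $0\le t\le1$. The first eigenvalue $t$ of $\bi\phi=tV\phi$ in $H_0^2(B)$ is therefore larger than $1$.
\end{remark}

\end{document}
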